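\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Conical Distributions and the Discriminant]{Conical Distributions on Flat Horocycles\\ and the Discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 43A85}

\begin{abstract}
Let $\Xi_0$ be the space of flat horocycles of a Cartan motion group. Gonzalez proved that every regular joint eigenspace of the invariant differential operators on $\Xi_0$ contains exactly one conical distribution, up to a scalar. We give a short proof which needs no description of the eigenspace. One Lie bracket identity shows that the product of the roots, acting as a differential operator, reduces the problem to a single fibre of $\Xi_0$. The same identity determines the invariant differential operators. We also obtain Gonzalez's classification in rank one without a case analysis.
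\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

The purpose of this paper is to simplify the proof of Gonzalez's multiplicity one theorem \cite{Gon} for conical distributions on flat horocycles. Our conventions are those of \cite{Gon} and \cite{DS}. Thus $G/K$ is the symmetric space of a noncompact semisimple Lie group with finite center, $\fg=\fk+\fp$ is the Cartan decomposition, $\theta$ the Cartan involution, and $B$ the Killing form. We write $k\cdot X$ for $\Ad(k)X$. Fix a maximal abelian subspace $\fa\subset\fp$, with centralizer $M$ and normalizer $M'$ in $K$. These two groups have the same Lie algebra $\fm$, and $W=M'/M$ is the Weyl group. Choose a representative $m_s\in M'$ of each $s\in W$.

Let $\Sigma$ be the set of restricted roots. For $\alpha\in\Sigma$, let $\fg_\alpha$ be the root space, and define $A_\alpha\in\fa$ by $B(A_\alpha,H)=\alpha(H)$. The orthogonal complement $\fq$ of $\fa$ in $\fp$ is spanned by the vectors $Z-\theta Z$ with $Z\in\fg_\alpha$, $\alpha\in\Sigma$. The invariance of $B$ gives $[\fk,\fa]\subset\fq$. An element $P$ of the complexified symmetric algebra $S(\fa)$ is a polynomial on the complex dual $\fa_c^*$, and it defines a constant coefficient operator $\partial(P)$ on $\fa$. The subalgebra $I(\fa)$ of $W$-invariants contains the {\it discriminant}
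\[
\varpi=\prod_{\alpha\in\Sigma}A_\alpha .
\]
An element $\lambda\in\fa_c^*$ is {\it regular} if no $\lambda(A_\alpha)$ is zero, that is, if $\varpi(i\lambda)\neq0$.

Conical distributions were introduced by Helgason \cite{Duality} on the space of horocycles in $G/K$. There a generic eigenspace contains $|W|$ independent ones; see also \cite{GASS}, Chapter II. In the flat setting, $G$ is replaced by the Cartan motion group $G_0=K\ltimes\fp$, acting on $\fp$ by rotations and translations. The {\it flat horocycles} are the affine subspaces
\[
\xi(k,H)=k\cdot(H+\fq)\qquad(k\in K,\ H\in\fa).
\]
They form the homogeneous space $\Xi_0=G_0/(M'\ltimes\fq)$, which is a vector bundle over $K/M'$. Let $\mathbb D(\Xi_0)$ be its algebra of $G_0$-invariant differential operators. A joint eigendistribution of $\mathbb D(\Xi_0)$ is called {\it conical} if it is invariant under $M'\ltimes\fq$.

Theorems \ref{T:operators}, \ref{T:main} and \ref{T:rankone} below are due to Gonzalez. They are Theorems 2.1(2), 4.3 and 5.2 of \cite{Gon}; numbers and comparisons refer to the arXiv version. His proof of the main result, Theorem \ref{T:main}, is the only earlier one we know. It first finds $\mathbb D(\Xi_0)$ by a computation with symbols, adapted from Helgason. It then parametrizes all joint eigendistributions by distributions on $K/M$, using the structure theorem for eigenfunctions of $I(\fa)$. A surjectivity lemma for the Fourier--Laplace transform transfers the invariance conditions to $K/M$, where they are solved by a support argument and a calculation of derivatives.

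We keep Gonzalez's idea that $\fq$-invariance should confine the support, but apply it before solving any eigenvalue equation. The new step is Lemma \ref{L:identity}, which holds for every $\fq$-invariant distribution and does not involve $\lambda$. Together with Taylor's formula, it takes the place of all the steps just listed. What remains is the familiar uniqueness of a $W$-invariant eigenfunction on $\fa$. Besides elementary distribution theory and the root space decomposition, we use only the analyticity of eigendistributions of the Euclidean Laplacian.

We shall calculate on $K\times\fa$. The map $\xi:K\times\fa\to\Xi_0$ is the quotient map for the free action $(k,H)\mapsto(km^{-1},m\cdot H)$ of $M'$. The action of $G_0$ lifts to $K\times\fa$: the group $K$ acts by left translation, and $X\in\fp$ acts by
\begin{equation}\label{E:action}
(k,H)\mapsto\bigl(k,\,H+(k^{-1}\cdot X)_\fa\bigr),
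\end{equation}
where the subscript denotes orthogonal projection. These actions of $M'$ and $G_0$ commute with each other. For $P\in I(\fa)$ they also commute with $\partial(P)$, acting in the variable $H$. Hence $\partial(P)$ descends to an operator $D_P\in\mathbb D(\Xi_0)$.

As usual, $\cD$ denotes test functions and $\cD'$ distributions. Differential operators act on $\cD'$ by way of their adjoints for $dk\,dH$ and its image on $\Xi_0$. Put
\[
\cD'_\lambda(\Xi_0)=\{\Phi\in\cD'(\Xi_0)\mid D_P\Phi=P(i\lambda)\Phi\text{ for all }P\in I(\fa)\}.
\]
For $\varphi\in\cD(\Xi_0)$ let $\widetilde\varphi=\varphi\circ\xi$. For $\Phi\in\cD'(\Xi_0)$ define $\widetilde\Phi\in\cD'(K\times\fa)$ by averaging a test function over the fibres of $\xi$ and then applying $\Phi$. Then $\widetilde\Phi(\widetilde\varphi)=\Phi(\varphi)$. The map $\Phi\mapsto\widetilde\Phi$ commutes with $G_0$ and carries $D_P$ to $\partial(P)$.

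\section{Distributions Invariant under $\fq$}

Let $\mathcal F$ be the set of functions on $K$ of the form
\[
f_{Y,A}(k)=B(k\cdot Y,A)\qquad(Y\in\fq,\ A\in\fa).
\]
Multiplication by these functions commutes with every $\partial(P)$.

\begin{lemma}\label{L:identity}
If $\Phi\in\cD'(\Xi_0)$ is $\fq$-invariant, then $f\,\partial(\varpi)\widetilde\Phi=0$ for all $f\in\mathcal F$.
\end{lemma}

\begin{proof}
Let $\{H_j\}$ be an orthonormal basis of $\fa$. Differentiating the action \eqref{E:action} gives
\begin{equation}\label{E:infinitesimal}
\sum_jB(k\cdot H_j,X)\,\partial(H_j)\widetilde\Phi=0\qquad(X\in\fq).
\end{equation}
This equation is linear in $X$ and may be multiplied by smooth functions of $k$. It therefore remains true when $X$ is a smooth map from $K$ to $\fq$.

By linearity it suffices to treat $f=f_{Y,A}$ with $Y=Z-\theta Z$ and $Z\in\fg_\alpha$. Put $T=Z+\theta Z\in\fk$, so that $[H,T]=\alpha(H)Y$ for $H\in\fa$. Now take
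\[
X(k)=[k\cdot T,A]\in[\fk,\fa]\subset\fq.
\]
Then
\[
B(k\cdot H_j,X(k))=B(k\cdot[H_j,T],A)=\alpha(H_j)\,f(k),
\]
and \eqref{E:infinitesimal} becomes $f\,\partial(A_\alpha)\widetilde\Phi=0$. Since $A_\alpha$ divides $\varpi$, the lemma follows.
\end{proof}

The map $\iota(H)=H+\fq$ identifies $\fa$ with the fibre of $\Xi_0$ over $eM'$. For $u\in\cD'(\fa)$ define $\iota_*u\in\cD'(\Xi_0)$ by
\[
(\iota_*u)(\varphi)=u(\varphi\circ\iota).
\]
A local trivialization of $\Xi_0$ and a cutoff function on $K/M'$ give a continuous linear right inverse to $\varphi\mapsto\varphi\circ\iota$. Hence $\iota_*$ is injective, and its image consists of the distributions which annihilate every $\varphi$ with $\varphi\circ\iota=0$.

Translations by $\fq$ fix each point $\iota(H)$, and $m_s\cdot\iota(H)=\iota(sH)$. Also $(D_P\varphi)\circ\iota=\partial(P)(\varphi\circ\iota)$. Consequently
\begin{gather}
\iota_*u\text{ is invariant under }M'\ltimes\fq\iff u\text{ is $W$-invariant},\label{E:equivariance}\\
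D_P\,\iota_*u=\iota_*\,\partial(P)u\qquad(P\in I(\fa)).\label{E:intertwine}
\end{gather}

\begin{lemma}\label{L:fibre}
Let $\Phi\in\cD'(\Xi_0)$. If $f\widetilde\Phi=0$ for all $f\in\mathcal F$, then $\Phi=\iota_*u$ for some $u\in\cD'(\fa)$.
\end{lemma}

\begin{proof}
The common zero set of $\mathcal F$ is $\{k\mid k\cdot\fq=\fq\}=M'$. For $m\in M'$ and $T\in\fk$,
\[
\frac{d}{dt}\Big|_{t=0}f_{Y,A}(\exp(tT)\,m)=B(m\cdot Y,[A,T]).
\]
Since $[A,T]\in\fq$, this vanishes for all $Y$ and $A$ only if $T\in\fm$. So near each point of $M'$, suitable members of $\mathcal F$ serve as coordinates transverse to $M'$.

It follows that every test function vanishing on $M'\times\fa$ is a finite sum $\sum f_jF_j$ with $f_j\in\mathcal F$ and $F_j\in\cD(K\times\fa)$. Indeed, by a partition of unity the claim is local. Near $M'\times\fa$ it is Taylor's formula (Hadamard's lemma), and elsewhere we can divide by a nonvanishing $f$.

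If $\varphi\circ\iota=0$, then $\widetilde\varphi$ vanishes on $M'\times\fa$. Hence $\Phi(\varphi)=\widetilde\Phi(\widetilde\varphi)=\sum(f_j\widetilde\Phi)(F_j)=0$, as required.
\end{proof}

\section{Invariant Differential Operators on $\Xi_0$}

The next theorem is needed only to know that the elements of $\cD'_\lambda(\Xi_0)$ are eigendistributions of the whole algebra $\mathbb D(\Xi_0)$. We use the standard device of viewing an invariant operator as a distribution at the base point.

\begin{theorem}\label{T:operators}
Every $D\in\mathbb D(\Xi_0)$ equals $D_P$ for a unique $P\in I(\fa)$.
\end{theorem}

\begin{proof}
The distribution $E(\varphi)=(D\varphi)(\iota(0))$ is invariant under $M'\ltimes\fq$ and supported at $\iota(0)$. Let $f\in\mathcal F$. Pairing $f\widetilde E$ with any smooth function of $k$ gives a distribution on $\fa$ supported at $0$, say $\partial(Q)\delta_0$. Lemma \ref{L:identity} yields $\varpi Q=0$, so $Q=0$. Thus $f\widetilde E=0$.

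By Lemma \ref{L:fibre} and \eqref{E:equivariance}, $E=\iota_*u$, where $u$ is $W$-invariant and supported at $0$. So $u(g)=(\partial(P)g)(0)$ for a unique $P\in I(\fa)$. The invariant operators $D$ and $D_P$ agree at $\iota(0)$, and hence everywhere.
\end{proof}

\section{Conical Distributions}

We can now prove the main theorem.

\begin{theorem}\label{T:main}
For every regular $\lambda\in\fa_c^*$, the conical distributions in $\cD'_\lambda(\Xi_0)$ are exactly the scalar multiples of the nonzero distribution
\[
\Phi_\lambda(\varphi)=\sum_{s\in W}\int_\fa\varphi\bigl(m_s\cdot(H+\fq)\bigr)\,e^{i\lambda(H)}\,dH .
\]
\end{theorem}

\begin{proof}
We have $\Phi_\lambda=\iota_*u_\lambda$, where $u_\lambda=\sum_{s\in W}e^{is\lambda}$. This is nonzero, since $u_\lambda(0)=|W|$. By \eqref{E:equivariance}, \eqref{E:intertwine} and Theorem \ref{T:operators}, it lies in $\cD'_\lambda(\Xi_0)$ and is conical.

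Conversely, let $\Phi\in\cD'_\lambda(\Xi_0)$ be conical. By Lemma \ref{L:identity},
\[
\varpi(i\lambda)\,f\widetilde\Phi=f\,\partial(\varpi)\widetilde\Phi=0\qquad(f\in\mathcal F).
\]
Since $\varpi(i\lambda)\ne0$, Lemma \ref{L:fibre} gives $\Phi=\iota_*u$. By \eqref{E:equivariance} and \eqref{E:intertwine}, $u$ is $W$-invariant and $\partial(P)u=P(i\lambda)u$ for all $P\in I(\fa)$.

We finish with the classical uniqueness argument for spherical functions (compare \cite{GGA}, Chapter IV, \S2). The Laplacian of $\fa$ is one of these operators $\partial(P)$, and every distribution solution of $\Delta u=cu$, $c\in\mathbb C$, is real analytic (a special case of \cite{Hor}, Theorem 8.6.1). For $Q\in S(\fa)$, let $Q^\natural\in I(\fa)$ be its average over $W$. The $W$-invariance of $u$ gives
\[
(\partial(Q)u)(0)=(\partial(Q^\natural)u)(0)=Q^\natural(i\lambda)\,u(0).
\]
The same holds for $u_\lambda$. Thus the analytic function $u-|W|^{-1}u(0)\,u_\lambda$ has zero Taylor series at $0$, and $\Phi=|W|^{-1}u(0)\,\Phi_\lambda$.
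\end{proof}

\section{Non-regular $\lambda$ in Rank One}

Regularity cannot be dropped from Theorem \ref{T:main}: for all other $\lambda$ there are infinitely many independent conical distributions (\cite{Gon}, \S5). Assume now that $\dim\fa=1$, so that only $\lambda=0$ remains to be treated. Let $\alpha$ be an indivisible root, and let $H_0\in\fa$ satisfy $\alpha(H_0)=1$. Then $\Sigma\subset\{\pm\alpha,\pm2\alpha\}$ and $I(\fa)=\mathbb C[H_0^2]$.

The following is a form of Lemma 5.1 of \cite{Gon}, for which Gonzalez acknowledges Helgason's help. The proof there treats four cases, using Kostant's transitivity theorem and reduction to $\mathfrak{su}(2,1)$. We show instead that the usual representative of the Weyl reflection works, if it is built from the right root vector.

\begin{lemma}\label{L:antipode}
For each $V\in\fp$ there is an $m\in M'$ with $m\cdot V=-V$.
\end{lemma}

\begin{proof}
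Write $V=aH_0+b(X-\theta X)+(Z-\theta Z)$ with $a,b\in\mathbb R$, $0\ne X\in\fg_\alpha$ and $Z\in\fg_{2\alpha}$. (The last space may be zero.) The vector $[X,\theta X]=B(X,\theta X)A_\alpha$ is a negative multiple of $H_0$. Rescaling $X$ and $b$, we may assume that $2[X,\theta X]=-H_0$. Put $T=X+\theta X\in\fk$. Then
\[
[T,H_0]=-(X-\theta X),\qquad[T,X-\theta X]=H_0 .
\]
Since $[X,Z]=0$, the Jacobi identity gives
\[
(\ad T)^2Z=[[X,\theta X],Z]+U=-Z+U,\qquad U=(\ad\theta X)^2Z\in\fm+\fa .
\]
But $B(U,H_0)=B(Z,(\ad\theta X)^2H_0)=0$, so $U\in\fm$. Applying $1-\theta$, we obtain $(\ad T)^2(Z-\theta Z)=-(Z-\theta Z)$.

Thus $(\ad T)^2$ acts as $-1$ on both $H_0$ and $V$. The element $m=\exp(\pi T)$ therefore sends both vectors to their negatives, and in particular it lies in $M'$.
\end{proof}

For $\varphi\in\cD(\Xi_0)$ define smooth functions on $K/M$ by
\[
\varphi_n(kM)=\int_{-\infty}^\infty\widetilde\varphi(k,tH_0)\,t^n\,dt\qquad(n=0,1).
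\]

\begin{theorem}\label{T:rankone}
Let $\dim\fa=1$. A distribution $\Phi$ on $\Xi_0$ is a conical element of $\cD'_0(\Xi_0)$ if and only if
\begin{equation}\label{E:rankone}
\Phi(\varphi)=T_0(\varphi_0)+T_1(\varphi_1)
\end{equation}
for some left $M'$-invariant $T_0,T_1\in\cD'(K/M)$. For every such $T_1$, the second term is identically zero.
\end{theorem}

\begin{proof}
Let $\Phi\in\cD'_0(\Xi_0)$ be conical. Then $\partial_t^2\widetilde\Phi=0$, so $\widetilde\Phi=T_0\otimes1+T_1\otimes t$ with unique $T_0,T_1\in\cD'(K)$. By uniqueness both are left $M'$-invariant. Restricting them to functions on $K/M$ and evaluating $\widetilde\Phi$ at $\widetilde\varphi$ gives \eqref{E:rankone}.

For the converse we use a parity argument, as in \cite{Gon}. Let $m^*\in M'$ satisfy $m^*\cdot H_0=-H_0$. The substitution $t\mapsto-t$ shows that $\varphi_1(km^*M)=-\varphi_1(kM)$. The average $\psi$ of the left $M'$-translates of $\varphi_1$ has the same property. Lemma \ref{L:antipode}, applied to $V=k\cdot H_0$, gives $m\in M'$ with $mkM=km^*M$. Hence
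\[
\psi(kM)=\psi(mkM)=\psi(km^*M)=-\psi(kM),
\]
so $T_1(\varphi_1)=T_1(\psi)=0$.

Finally, the map $\varphi\mapsto\varphi_0$ commutes with $K$, is unchanged when $\varphi$ is translated by an element of $\fp$, and annihilates the image of $D_{H_0^2}$. So $\varphi\mapsto T_0(\varphi_0)$ belongs to $\cD'_0(\Xi_0)$ and is conical.
\end{proof}

In particular, $T_1$ in \eqref{E:rankone} is not determined by $\Phi$, although uniqueness is asserted before equation (5.3) in the arXiv version of \cite{Gon}. The proof also explains the observation, made at the end of that version, that $M'$-invariance implies $\fq$-invariance in $\cD'_0(\Xi_0)$. The derivation of \eqref{E:rankone} used no $\fq$-invariance, so in rank one an $M'$-invariant element of $\cD'_0(\Xi_0)$ is invariant under all of $\fp$.

\end{document}
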